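# The Exact Threshold for Simple Realizability of Abstract Topological Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *abstract topological graph* (*AT-graph*) $A=(G,\mathcal X)$ consists of a graph $G$ and a set $\mathcal X$ of pairs of its edges. The problem SATR asks for a simple drawing of $G$ whose crossing pairs are exactly those in $\mathcal X$. Let $\lambda(A)$ be the order of a largest component of the crossing graph $(E(G),\mathcal X)$. Da Lozzo, Didimo, Montecchiani, Münch, Patrignani, and Rutter solved SATR in linear time for $\lambda(A)\le 3$, proved it NP-complete for $\lambda(A)\ge 6$, and asked about the two remaining values.

We settle both: SATR is solvable in linear time for $\lambda(A)\le 4$ and is NP-complete for $\lambda(A)=5$. The algorithm is a dynamic program on SPQR-trees. It rests on the fact that the constraints created by components with at most four edges can always be expressed in 2-SAT. We also determine the thresholds for non-simple and for weak realizations, where NP-completeness begins at $\lambda(A)=4$ and $\lambda(A)=2$, respectively.

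**Keywords:** abstract topological graphs, complexity dichotomy, SPQR-trees, 2-SAT.

## 1 Introduction

In a *drawing* of a graph, vertices are distinct points and edges are simple arcs that contain no vertex other than their endpoints. Two edges have finitely many common points, each a shared endpoint or a proper crossing, and no point is a crossing of three edges. A drawing is *simple* if any two edges have at most one common point.

Let $A=(G,\mathcal X)$ be an *AT-graph*, that is, $G=(V,E)$ is a graph and $\mathcal X\subseteq\binom E2$. A drawing of $G$ is a *realization* of $A$ if its set of crossing pairs equals $\mathcal X$. It is a *weak realization* if that set is contained in $\mathcal X$. The problems ATR, SATR, and WATR ask whether $A$ has a realization, a simple realization, and a weak realization, respectively. The *crossing graph* of $A$ is $\mathcal C(A)=(E,\mathcal X)$, and $\lambda(A)$ is the maximum number of vertices in one of its components.

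AT-graphs were introduced by Kratochvíl, Lubiw, and Nešetřil [8]. Kratochvíl [6] showed that ATR and WATR are NP-hard, and their membership in NP follows from the work of Schaefer, Sedgwick, and Štefankovič [14]. SATR is NP-complete as well [9], although Kynčl [10, 11] solved it in polynomial time when $G$ is complete.

The parameter $\lambda$ is due to Da Lozzo et al. [3], whose paper is the closest to ours. They proved that SATR is NP-complete for $\lambda(A)=6$ and gave a linear-time algorithm for $\lambda(A)\le3$. Their algorithm untangles each triple of pairwise crossing edges and translates the resulting rotation constraints into PQ-trees. They point out that neither step has an evident extension to larger components. They leave open the cases $\lambda(A)\in\{4,5\}$, as well as the weak setting.

**Our contributions.** We determine the complexity for every bound on $\lambda(A)$.

- SATR is NP-complete for $\lambda(A)=5$, even if $G$ has maximum degree 2 and every non-trivial component of $\mathcal C(A)$ is a 4-vertex path or a 5-cycle; see Section 3.
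- SATR is solvable in $O(n)$ time for $n$-vertex AT-graphs with $\lambda(A)\le4$; see Section 4. The algorithm needs neither untangling nor PQ-trees. For each larger fixed bound we obtain time $2^{O(\sqrt n)}$, which is optimal under the Exponential Time Hypothesis (ETH).
- ATR is solvable in linear time for $\lambda(A)\le3$ and NP-complete for $\lambda(A)=4$. WATR is NP-complete for $\lambda(A)=2$, whether or not simplicity is required; see Section 5.

Each hardness result extends to all larger values of $\lambda(A)$ by adding a disjoint realizable AT-graph whose crossing graph is a star.

## 2 Basic Definitions and Tools

We draw on the oriented sphere. The *rotation* of a vertex is the clockwise cyclic order of its edges. This section applies to both SATR and ATR. For SATR we assume that $\mathcal X$ contains no pair of adjacent edges, since otherwise the answer is negative.

### 2.1 Clusters and local drawings

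A *cluster* is the set $X\subseteq E$ of vertices of a component of $\mathcal C(A)$ with $|X|\ge2$. Each edge has two *ends*, one at each endpoint. As in [3], we form an *auxiliary multigraph* $H$. For each cluster $X$, delete the edges of $X$, add a *crossing vertex* $v_X$, and replace every end of an edge of $X$ by an edge from its endpoint to $v_X$. We identify the $2|X|$ ends with the edges at $v_X$. No two crossing vertices are adjacent. Bridges count as blocks of $H$.

A *local drawing* of $X$ consists of one arc for each edge of $X$ and of pairwise disjoint closed discs, called *holes*, such that:

- two arcs cross if and only if their edges form a pair in $\mathcal X$, and for SATR they then cross exactly once;
- the $2|X|$ endpoints are distinct, are labelled by the corresponding ends, and lie on boundaries of holes;
- the arcs are otherwise disjoint from the holes.

Each hole defines a cyclic order of the ends on it, read clockwise along the boundary of the complementary disc. A family of cyclic orders is *admissible* if it arises from a local drawing in this way. Allowing several holes covers the drawings in which the endpoints of a cluster lie in different faces of its arrangement.

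**Lemma 1.** *$A$ is a positive instance if and only if the blocks of $H$ have planar embeddings such that, for every cluster $X$, the rotations of $v_X$ in the blocks containing it form an admissible family.*

*Proof.* Take a realization, simple in the case of SATR. On each edge of each cluster $X$, place a *mark* between each endpoint and the nearest crossing. Regard marks and crossings as vertices. The portions of the edges of $X$ between their marks form a connected plane graph $K_X$. Delete all edges of $K_X$ outside a spanning tree $T_X$. Doing so for all clusters gives a plane graph $H'$. Contracting every $T_X$ in $H'$ gives a planar embedding of $H$, and hence of its blocks.

Fix $X$. The blocks $B$ containing $v_X$ correspond to distinct components of $H-v_X$, and thus of $H'-V(T_X)$. For each such $B$, extend a spanning tree of its component by the edges leading to the marks of $X$. The resulting trees $S_B$ are pairwise disjoint, and $S_B$ meets $K_X$ exactly in the marks of the ends belonging to $B$. These marks occur counterclockwise around $S_B$ in the order in which they occur clockwise around $T_X$. This order is the rotation of $v_X$ in $B$. Thickening the trees $S_B$ into holes therefore gives the required local drawing.

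Conversely, suppose that the embeddings and local drawings are given. Join blocks that share a vertex of $G$ into larger plane graphs, called *pieces*, without changing any rotation at a crossing vertex. Since the block–cutvertex graph is a forest, a piece contains at most one block at each crossing vertex, and the incidence graph of pieces and clusters is a forest.

Draw each piece and each local drawing on its own sphere. For each incidence, remove a small disc around $v_X$ from the sphere of the piece, and remove the corresponding hole from the sphere of $X$. Glue the two boundaries so that equal ends meet. Each tree of the forest yields a sphere, and all crossings come from the local drawings. Placing the resulting drawings side by side gives a realization, which is simple in the case of SATR. ∎

### 2.2 Ports, cables, and SPQR-trees

A *port* is a non-empty set of ends of one cluster, and a *value* of a port is a linear order of it. A port is *thin* if it has two elements and *wide* if it has at least three.

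A *cable* is a multigraph $K$ with two *poles* such that $K^+$, obtained by adding a *reference edge* between the poles, is planar and biconnected. A single edge is a cable. An embedding of $K^+$ induces a linear order of the edges of $K$ at each pole, read clockwise from the reference edge.

Suppose that edges of a biconnected plane multigraph $S$ are replaced by cables $K_i$. Any embeddings of the graphs $K_i^+$ combine into an embedding of the result. The rotation at a vertex of $S$ is the concatenation of the induced linear orders. We say that such an embedding *arises from* $S$. We use the following standard facts [4, 5].

**(F1)** If $S$ is a subdivision of a simple triconnected graph, then every planar embedding of the result arises from $S$ or from its mirror image.

**(F2)** If a cable $K$ has at least two edges, then $K^+$ is obtained from a *skeleton* containing the reference edge by replacing its other edges by smaller cables, the *children* of $K$. There are at least two children. The skeleton is a cycle, a set of parallel edges, or a simple triconnected planar graph. Every planar embedding of $K^+$ arises from an embedding of the skeleton. The recursive decomposition is the rooted SPQR-tree. It has linear total size and can be computed in linear time.

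## 3 NP-completeness for AT-Graphs with $\lambda(A)\ge5$

We reduce from 3-Connected Planar 3-SAT, which is NP-complete [7]. An instance is a CNF formula $\varphi$ with three distinct variables in each clause, whose variable–clause incidence graph $G_\varphi$ is planar and triconnected.

As in earlier reductions [3, 6, 9], a truth value is carried by the order of two edges. The clause gadget of [3] brings three such pairs into one cluster of size six. We instead merge two literals into the order of three edges, and test that order against the third literal in a second cluster.

**Circuits.** Let $D$ be a plane subdivision of a simple triconnected graph. At each node of $D$ we put a *gadget*. This is a cluster whose ends are partitioned into *loose* ends and ports, with one port for each incident edge of $D$. No edge of a gadget will have both ends in one port.

A *disc drawing* of a gadget draws its edges in a disc with exactly the prescribed crossings, with the loose ends in the interior and all other ends on the boundary. In this section, disc drawings are simple. A *state* of the gadget assigns values to its ports such that their clockwise concatenation is the boundary order of a disc drawing.

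For each edge of $D$ we choose a bijection between its two ports. Matched ends share a vertex of $G$, and each loose end gets a vertex of its own. This defines an AT-graph, which we call a *circuit*. Values of two matched ports *agree* if the bijection maps one to the reverse of the other. For thin ports, we can choose the bijection so that any prescribed pair of values agrees. The other two values then agree as well.

**Lemma 2.** *A circuit is a positive instance if and only if its gadgets have states that agree along every edge of $D$.*

*Proof.* The auxiliary multigraph has a bridge for each loose end, and one further block. That block is obtained from $D$ by replacing each edge by a cable of parallel paths of length two. The embeddings of such a cable induce exactly the agreeing pairs of values. A rotation in this block, together with the one-element rotations of the loose ends, is admissible exactly if it is the boundary order of a disc drawing. Admissibility is invariant under reflection, so the claim follows from (F1) and Lemma 1. ∎

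We list ports clockwise. An edge $a$ without loose ends has ends $a_1,a_2$. If an edge $p$ has one loose end, we call that end $p^*$ and the other end $p$.

We specify disc drawings by cyclic words containing all ends. Place the ends on a circle in that order, draw straight chords in general position, and shorten them slightly at the loose ends. Two edges then cross exactly if their ends alternate in the word.

**Split and guard gadgets.** Both gadgets have edges $a,b,p,q$ and crossing pairs $ab,bp,aq$. The edges $p$ and $q$ have one loose end each. This cluster also occurs inside the larger split gadget of [3].

The *split gadget* has ports $\{a_1,b_1\},\{a_2,b_2\},\{p,q\}$. The *guard gadget* has ports $\{a_1,b_1\},\{a_2,p\},\{b_2,q\}$. We call the values $a_2p$ and $qb_2$ *active*.

**Lemma 3.** *The split gadget has exactly the two states $(a_1b_1,\ a_2b_2,\ pq)$ and $(b_1a_1,\ b_2a_2,\ qp)$. The states of the guard gadget are the assignments in which the first port has value $a_1b_1$ and the other two values are not both active.*

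*Proof.* Since $a$ and $b$ cross once, their ends alternate. They divide the disc into four sectors, each bounded by a part of $a$, a part of $b$, and a boundary interval from some $a_i$ to some $b_j$.

Suppose that one such interval reads $a_i,p,q,b_j$, in either direction. Inside its sector, $p$ runs to its crossing with $b$, and $q$ runs to its crossing with $a$. The endpoints of these two subarcs alternate on the boundary of the sector. Hence $p$ crosses $q$, which is forbidden.

In every other case, we can draw $p$ and $q$ disjointly inside their sectors to $b$ and $a$, respectively, and end them just after the crossing. Applying this criterion to the two choices of ports gives the statement. ∎

**Selector gadget.** The *selector* has edges $a,b,p,h,q$ and crossing pairs $ab,bp,ph,hq,qa$. The edges $p,h,q$ have one loose end each. The ports are $\{a_1,b_1,h\},\{a_2,p\},\{b_2,q\}$. Again $a_2p$ and $qb_2$ are called *active*.

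**Lemma 4.** *The selector has exactly the three states in the following table.*

| State | Active port | Disc drawing |
|---|---|---|
| $(ha_1b_1,\ a_2p,\ b_2q)$ | second | $h\,a_1\,q^*\,b_1\,a_2\,p\,b_2\,h^*\,p^*\,q$ |
| $(a_1hb_1,\ pa_2,\ b_2q)$ | none | $a_1\,h\,q^*\,p^*\,h^*\,b_1\,p\,a_2\,b_2\,q$ |
| $(a_1b_1h,\ pa_2,\ qb_2)$ | third | $a_1\,p^*\,b_1\,h\,p\,q^*\,h^*\,a_2\,q\,b_2$ |

*Proof.* The last column shows that these are states. In any state, $a_1$ precedes $b_1$, because the ends of $a$ and $b$ alternate. The union of $h$ and $p$ is connected and avoids $a$, so $h$ follows $a_1$ if and only if $p$ precedes $a_2$. The union of $h$ and $q$ is connected and avoids $b$, so $h$ follows $b_1$ if and only if $q$ precedes $b_2$. Thus the position of $h$ determines the state. ∎

**Pentagram gadget.** The *pentagram* has edges $0,1,2,3,4$, each with one loose end. Edge $i$ crosses the edges $i\pm2 \pmod 5$. The ports are $\{0,1,2\}$ and $\{3,4\}$. The negative part of the next lemma is a classical obstruction for outerstring representations that goes back to Sinden [15]; see also [2].

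**Lemma 5.** *The pair $(012,34)$ is not a state of the pentagram. The five pairs in the following table are states.*

| State | Disc drawing |
|---|---|
| $(012,\ 43)$ | $0\ 1\ 3^*\,4^*\,1^*\,2\ 4\ 0^*\,2^*\,3$ |
| $(021,\ 34)$ | $0\ 2\ 3^*\,0^*\,1\ 3\ 4\ 1^*\,2^*\,4^*$ |
| $(021,\ 43)$ | $0\ 4^*\,2\ 1\ 4\ 3\ 1^*\,0^*\,3^*\,2^*$ |
| $(102,\ 34)$ | $1\ 2^*\,4^*\,0\ 2\ 3\ 0^*\,1^*\,3^*\,4$ |
| $(102,\ 43)$ | $1\ 0\ 3^*\,2\ 0^*\,4\ 2^*\,1^*\,4^*\,3$ |

*Proof.* The words in the table prove the second claim. For the first, suppose that the boundary order is $0,1,2,3,4$, and direct all arcs away from the boundary.

The parts of $0$ and $2$ up to their crossing separate all of arc $1$ from the starting point of $3$. Arc $3$ crosses $1$ and avoids $2$. Hence, along arc $0$, the crossing with $3$ precedes the crossing with $2$.

Likewise, the parts of $0$ and $3$ up to their crossing separate all of arc $4$ from the starting point of $2$. Arc $2$ crosses $4$ and avoids $3$. Hence, along arc $0$, the crossing with $2$ precedes the crossing with $3$, a contradiction. ∎

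**Variables and clauses.** Let $D_\varphi$ be the truncation of $G_\varphi$: in a planar embedding, replace every vertex of degree $d$ by a cycle of $d$ nodes, one for each incident edge. By Steinitz's theorem, $G_\varphi$ is the graph of a 3-polytope. Cutting off all its vertices shows that $D_\varphi$ is also such a graph, so it is simple, planar, and triconnected.

Put a split gadget at every node of a variable cycle, and name its two states *true* and *false*. Along the cycle, choose the bijections so that true states agree. The two states differ in every port. Hence agreement along the cycle means that all its gadgets have the same truth value, which we take as the value of the variable.

A clause with literals $x,y,z$ has a triangle $s_xs_ys_z$ in $D_\varphi$, where $s_\ell$ is adjacent to the cycle of the variable of $\ell$. Subdivide the edge from $s_z$ to its variable cycle by a node $t$. Put guards at $s_x$ and $s_y$, both with their first port on $s_xs_y$. Put a selector at $s_z$ and a pentagram at $t$, both with their wide port on $s_zt$. Choose the bijections as follows.

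1. On $s_xs_y$, the two values $a_1b_1$ agree.
2. On $s_xs_z$ and $s_ys_z$, the active values agree.
3. For $\ell\in\{x,y\}$, on the edge from $s_\ell$ to its variable cycle, the active value agrees with the state that makes $\ell$ false.
4. On the edge from $t$ to its variable cycle, $34$ agrees with the state that makes $z$ false.
5. On $s_zt$, match $b_1,h,a_1$ with $0,1,2$, respectively.

Call the resulting circuit $A_\varphi$.

**Lemma 6.** *Fix the truth values of the variable cycles. The four gadgets of a clause have states that agree with each other and with the variable cycles if and only if the clause is satisfied.*

*Proof.* The values $ha_1b_1$, $a_1hb_1$, $a_1b_1h$ of the selector agree with $021$, $012$, $102$, respectively.

Suppose that the selector has no active port. Then both guards have suitable states by Lemma 3. By Lemma 5, the pentagram has a suitable state exactly if $z$ is true.

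Otherwise, by Lemma 4, exactly one port of the selector is active, say the one towards $s_\ell$ with $\ell\in\{x,y\}$. Both choices of $\ell$ are available. The pentagram and the other guard then have suitable states whatever their literals are. The guard at $s_\ell$ has one exactly if $\ell$ is true. ∎

**Theorem 7.** *SATR is NP-complete for AT-graphs $A=(G,\mathcal X)$ with $\lambda(A)=5$. This holds even if $G$ has maximum degree 2 and each non-trivial component of $\mathcal C(A)$ is a 4-vertex path or a 5-cycle.*

*Proof.* A planarization of a simple realization is a certificate of polynomial size. By Lemmata 2 and 6, $A_\varphi$ is simply realizable exactly if $\varphi$ is satisfiable. The circuit can be built in polynomial time, and each of its vertices is incident to at most two ends. Split and guard gadgets give 4-vertex paths in the crossing graph, while selectors and pentagrams give 5-cycles. ∎

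Under ETH, 3-Connected Planar 3-SAT with $m$ clauses cannot be solved in time $2^{o(\sqrt m)}$; see the end of Section 3 of the full version of [3]. Since $A_\varphi$ has $O(m)$ vertices, we obtain the following.

**Corollary 8.** *Assuming ETH, SATR cannot be solved in time $2^{o(\sqrt n)}$ on $n$-vertex AT-graphs with $\lambda(A)=5$.*

## 4 A Linear-Time Algorithm for AT-Graphs with $\lambda(A)\le4$

We first reduce the problem to embedding a single block with a list of allowed rotations at each crossing vertex. We then process the SPQR-tree of that block, recording for each cable the orders that can occur at its poles. At a triconnected skeleton this requires solving a constraint satisfaction problem of unbounded size. The main work is to show that this problem reduces to 2-SAT.

We assume that $\lambda(A)\le4$. By Lemma 1, we may also assume that $H$ is planar.

**Reduction to blocks.** Root each component of $H$ at a vertex of $G$. The *top vertex* of a block is its vertex closest to the root. We process the blocks bottom-up.

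Let $B$ be a block with top vertex $r$, and let $v\ne r$ be a crossing vertex of $B$. The other blocks $B_1,\dots,B_j$ containing $v$, where $j\ge0$, have top vertex $v$, and their sets $\Phi(B_i)$ are already defined. Let $\Sigma_v$ be the set of cyclic orders $\sigma$ of the edges of $B$ at $v$ such that $(\sigma,\sigma_1,\dots,\sigma_j)$ is admissible for some $\sigma_i\in\Phi(B_i)$.

A planar embedding of $B$ is *feasible* if every crossing vertex $v\ne r$ has its rotation in $\Sigma_v$. If $r$ is a crossing vertex, let $\Phi(B)$ be the set of its rotations in feasible embeddings of $B$.

**Lemma 9.** *$A$ is a positive instance if and only if every block has a feasible embedding.*

*Proof.* The embeddings provided by Lemma 1 are feasible, by bottom-up induction. Conversely, choose feasible embeddings top-down. When a crossing vertex $v$ receives a rotation $\sigma\in\Sigma_v$, embed the blocks below it so that $v$ has rotations $\sigma_i$ witnessing this membership. Then Lemma 1 applies. ∎

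Fix $B$ and $r$, and consider a crossing vertex $v=v_X\ne r$ of $B$. An edge of $X$ is a *chord* if both its ends belong to $B$, and a *half-chord* if exactly one does. We need three properties.

**(P1)** If there are $h$ half-chords, then $\deg_B(v)\le 8-h$.

**(P2)** $\Sigma_v$ is closed under exchanging the two ends of a chord.

**(P3)** In every rotation of $\Sigma_v$, two chords alternate if and only if they form a pair in $\mathcal X$.

Property (P1) follows from $|X|\le4$. For (P2), exchange the labels of the endpoints of one arc in a local drawing. For (P3), note that the two arcs lie in the disc complementary to the hole of $B$, have their endpoints on its boundary, and cross at most once.

**Hubs.** A *hub* is a crossing vertex $v\ne r$ together with a cyclic sequence of ports partitioning its edges in $B$. Its *relation* $R$ consists of the tuples of values whose concatenation lies in $\Sigma_v$. Ports of size one have a single value and are omitted from relations.

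A hub is *plain* if $R$ is a conjunction of relations on at most two ports each, such that every wide port occurs in at most one of the binary relations. A hub is a *merger* if its ports have sizes $4,2,2$, and its wide port splits into non-empty sets $W_1,W_2$ such that all of $W_1$ precedes all of $W_2$ in every tuple of $R$.

**Lemma 10.** *Every hub is plain or a merger. If a hub has two wide ports and a thin port, then its relation is the product of a relation on one port and a relation on the other two.*

*Proof.* We may assume that $R\neq\emptyset$ and that at least three ports have size at least two, since otherwise the claims are immediate. Consider two chords, each with exactly one end in a port $g$. By (P3), the following hold.

(a) If their other ends lie in different ports, then their relative order in $g$ is constant over $R$.

(b) If their other ends lie in one port $g'$, then their relative orders in $g$ and $g'$ determine each other.

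Call a thin port $y$ *complete* if it contains no end of a half-chord. A complete port is of at least one of three kinds.

- It is *free* if it consists of both ends of one chord. By (P2), its value can be changed independently of all other ports.
- It is *fixed* if its value is constant over $R$. By (a), this holds if its two chords lead to different ports.
- It is *tied* to another port $g$ if both its chords lead to $g$. By (b), its value is a function of the value of $g$.

By (P1), the following cases are exhaustive.

*Case 1: no wide port.* If there are three thin ports, there are at most two half-chords, so some thin port is complete. Set it aside. If there are four thin ports, all are complete. Set aside the free and fixed ones, and one port from each remaining pair of mutually tied ports.

In both situations at most two thin ports remain. Each port set aside is free, fixed, or a function of a single other thin port. Thus $R$ is the conjunction of its projection to the remaining ports with unary and binary relations, and the hub is plain.

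*Case 2: two wide ports and one thin port $y$.* The sizes are $3,3,2$, and all four edges of $X$ are chords. If $y$ is free or fixed, then $R$ is a product as claimed.

Otherwise $y$ is tied to a wide port $w$ by chords $a,b$. The third end of $w$ belongs to a chord $c$ leading to the other wide port $w'$. The remaining two ends of $w'$ form the fourth chord $d$. This chord alternates with neither $a$ nor $b$. Since $X$ is connected in $\mathcal C(A)$, it must alternate with $c$. So in every tuple, the end of $c$ is the middle element of $w'$. By (P2), the two values of $w'$ with this property can be exchanged freely. Hence $R$ is the product of a relation on $w'$ and a relation on $w,y$. In particular, the hub is plain.

*Case 3: one wide port $w$ and two thin ports $x,y$.* If one thin port, say $y$, is free, fixed, or tied to the other, then $R$ is the conjunction of its projections to $(w,x)$ and $(x,y)$, and the hub is plain. Assume that this does not happen. Then every complete thin port is tied to $w$. There is at most one half-chord, so we may assume that $y$ is complete, with chords $a,b$.

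Suppose that $|w|=3$. Then $x$ cannot also be tied to $w$, so $x$ contains the end of the only half-chord. The third end of $w$ therefore belongs to a chord $c$, whose other end lies outside $w\cup y$. By (a), the position of $c$ relative to each of $a$ and $b$ in $w$ is constant. By (b), the value of $y$ now determines the value of $w$. Hence $R$ is the conjunction of its projections to $(w,y)$ and $(x,y)$, and the hub is plain.

Suppose that $|w|=4$. Then there is no half-chord, and $x$ is tied to $w$ by the other two chords $c,d$. By (a), the position in $w$ of each of $a,b$ relative to each of $c,d$ is constant. If $c$ or $d$ lay between $a$ and $b$, then the order of $a,b$ would be constant and $y$ would be fixed. Symmetrically, neither $a$ nor $b$ lies between $c$ and $d$. So one of the two pairs always precedes the other, and the hub is a merger. ∎

**Networks.** From now on, a cable is a subgraph $K$ of $B$ whose non-pole vertices differ from $r$ and have all their edges of $B$ in $K$. Each pole that is a crossing vertex gives a port of $K$, consisting of the edges of $K$ at that pole. The *table* of $K$ lists the tuples of values of these ports induced by the embeddings of $K^+$ in which every non-pole crossing vertex $v$ has its rotation in $\Sigma_v$. Tables have constant size. If $K$ has no port, its table just records whether such an embedding exists.

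A *pin* is a single port with one prescribed value. A *network* is a finite family of hubs, cables, and pins, called its *elements*, together with a set of *links*. Elements may be repeated, and each has its own copies of its ports. A link pairs a port of a cable with a port of a hub or pin that consists of the same ends. Each port belongs to at most one link.

A *solution* assigns values to all ports so that all hub relations, tables, and pins are respected and linked ports have equal values. The *trace* of the network is the projection of its solution set to the thin ports. We view the trace as a Boolean relation.

Suppose that $K^+$ is obtained from an embedded skeleton $S$ by substituting children. The *unfolding* of $K$ along $S$ is the following network. It contains the children, and a hub for each non-pole crossing vertex of $S$. The ports of that hub are those of the incident children, in the order given by $S$, and are linked to them. Concatenating the values at the poles turns the solutions of the unfolding into exactly those table entries of $K$ that are witnessed by embeddings arising from $S$.

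A Boolean relation is *bijunctive* if it is the solution set of a 2-CNF formula. All empty relations and all relations on at most two variables are bijunctive. Bijunctive relations are closed under conjunction. They are also closed under projection, because resolution on 2-clauses produces only clauses with at most two literals.

**Lemma 11.** *The trace of every network is bijunctive.*

*Proof.* We use induction on $\sum_K(|E(K)|-1)$, where $K$ ranges over the cables of the network.

*Case 1: no merger has its wide port linked.* Project out the wide port of every merger, leaving a relation on its two thin ports. All other hubs are plain by Lemma 10. After identifying linked ports, we have a conjunction of relations of arity at most two. Each wide port occurs in at most two binary relations, one from a hub and one from a cable.

Eliminate a wide port by conjoining all relations that contain it and projecting it out. The new relation has arity at most two, and no other port occurs in more binary relations than before. After all wide ports are eliminated, the trace is a conjunction of Boolean relations of arity at most two.

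*Case 2: the wide port $W_1\cup W_2$ of a merger at $u$ is linked to a cable $K$.* Then $K$ has at least four edges. Call an embedding of $K^+$ *sorted* if $W_1$ precedes $W_2$ at $u$. In any solution, each embedding that witnesses the entry used for $K$ is sorted. If no sorted embedding exists, the trace is empty. Otherwise, we claim that all sorted embeddings arise from a single embedded skeleton $S$ with at least two children. Consider the skeleton given by (F2).

- If it is a cycle, it has only one embedding.
- If it is triconnected, then at least two children are incident to $u$. In a sorted embedding, the first of them contains an element of $W_1$ and the last contains an element of $W_2$. Mirroring the skeleton reverses their order, so no sorted embedding arises from the mirror image.
- If it consists of parallel edges, divide the children into three classes: those meeting $W_1$ only, those meeting both sets, and those meeting $W_2$ only. Every sorted embedding lists the classes in this order at $u$, and the middle class has at most one member. Hence at least two classes are non-empty. Take the union of each non-empty class as one child, and let $S$ consist of the corresponding parallel edges in this order and the reference edge.

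This proves the claim. Replace $K$ by its unfolding along $S$. Each port $g$ of $K$ is thereby divided into a sequence $g_1,\dots,g_j$ of ports of children. We update the links as follows.

- If $g$ was linked to a hub, substitute $g_1,\dots,g_j$ for $g$ in the cyclic sequence of that hub, and link the corresponding ports.
- If $g$ was linked to a pin, its prescribed value must be a concatenation of values of $g_1,\dots,g_j$, since otherwise the trace is empty. Replace the pin by $j$ pins with these values, linked to the children.
- If $g$ was not linked, leave $g_1,\dots,g_j$ unlinked.

By the claim, the old solutions are exactly those obtained from new solutions by concatenating values at the poles and forgetting the ports inside $K$. An old thin port either survives or is divided into two singletons. In the latter case its value is constant. So the old trace is a projection of the new trace, possibly extended by constant coordinates.

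We have partitioned $K$ into at least two cables, so the induction hypothesis applies to the new network. Hence the old trace is bijunctive. ∎

The algorithm does not carry out the unfoldings in this proof. It only uses the lemma to know that certain relations of constant size have 2-CNF descriptions.

**Lemma 12.** *Given the relations of its hubs and the tables of its cables, a network with $N$ elements can be tested for a solution in $O(N)$ time. A solution, if one exists, is found within the same bound.*

*Proof.* Replace each hub that has two wide ports and a thin port by two copies. According to the product in Lemma 10, one copy keeps the link at one port, and the other copy keeps the links at the other two ports. The new network is solvable exactly if the old one is, and solutions translate directly.

Now every element has at most two wide ports, and if it has two linked wide ports, then it has no linked thin port. Moreover, an element with a wide port has at most two thin ports, and every element has at most four.

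Introduce a Boolean variable for each link between thin ports, and delete all links except those between wide ports. The network falls into paths and cycles of elements, where a single element counts as a path. By the previous paragraph, each of these parts involves at most four Boolean variables.

For each part and each of the at most 16 assignments to its variables, test whether the assignment extends to a solution of the part. Ports have a bounded number of values, so dynamic programming along the path or cycle takes time linear in its length.

Each part is itself a network. By Lemma 11, its set of extendable assignments is bijunctive. This set is therefore defined by the conjunction of all clauses with at most two literals that it satisfies. Together, these clauses form a 2-SAT instance of size $O(N)$, which we solve in linear time [1]. A satisfying assignment extends to each part independently. ∎

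**Theorem 13.** *Let $A$ be an $n$-vertex AT-graph with $\lambda(A)\le4$. In $O(n)$ time, one can decide whether $A$ is simply realizable and, if so, compute a planarization of a simple realization.*

*Proof.* In a positive instance, choosing one edge from each component of $\mathcal C(A)$ gives a planar subgraph of $G$. We may thus reject if $|E|>12n$. Otherwise $H$ has size $O(n)$, and we reject if it is not planar.

Up to relabelling, there are finitely many crossing patterns of clusters with at most four edges, and finitely many families of cyclic orders of their ends. A fixed list of the admissible families, each with one local drawing, lets us compute every $\Sigma_v$ from the sets $\Phi(B_i)$ in constant time. By Lemma 9, it remains to decide feasibility of each block $B$, and to compute $\Phi(B)$, in time linear in the size of $B$.

This is immediate if $B$ is a bridge. Otherwise, delete an edge $rs$ at the top vertex to obtain a cable $K_0$ with $K_0^+=B$. We compute the tables of the cables in its SPQR-tree bottom-up. The table of a single edge is trivial.

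For any other cable $K$, only a constant number of embeddings $S$ of its skeleton need to be considered. A cycle has one embedding and a triconnected skeleton has two. A parallel skeleton has at most eight children if one of its poles is a crossing vertex. If neither pole is, the order of the children is irrelevant.

Consider each such $S$ and each of the constantly many candidate entries for the table of $K$. Check that the candidate values are concatenations of values of the children's ports in the order given by $S$. If so, pin these ports accordingly in the unfolding of $K$ along $S$, and apply Lemma 12. This computes the table in time linear in the size of the skeleton. By (F2), the total time is linear in the size of $B$.

Reinserting $rs$ turns each entry of the table of $K_0$ into rotations at those poles that are crossing vertices. If $s$ is a crossing vertex, keep only the entries whose rotation lies in $\Sigma_s$. The remaining entries determine feasibility and $\Phi(B)$.

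Finally, store one embedded skeleton and one solution for every table entry. A top-down pass then produces block embeddings as in Lemma 9. The gluing in the proof of Lemma 1 inserts one local drawing of constant size per cluster and yields a simple realization in linear time. ∎

For larger clusters, the same dynamic program matches the lower bound of Corollary 8.

**Corollary 14.** *For every fixed $k$, SATR can be solved in time $2^{O(\sqrt n)}$ on $n$-vertex AT-graphs with $\lambda(A)\le k$.*

*Proof.* Apart from constants, the proof of Theorem 13 uses $k\le4$ only through Lemma 12. In a pinned unfolding, regard the tuple of values at each crossing vertex as one variable. Its domain has size bounded in terms of $k$. The children impose constraints along the edges of a planar skeleton with $O(n)$ vertices. Recursively trying all assignments on a planar separator [12] solves this problem in time $2^{O(\sqrt n)}$. ∎

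## 5 Non-Simple and Weak Realizations

We now drop the requirement that local drawings and disc drawings be simple. Lemmata 1, 2, and 9 and properties (P1) and (P2) remain valid. Property (P3) fails, because two chords may cross twice.

**Lemma 15.** *Suppose that a cluster induces in $\mathcal C(A)$ a complete multipartite graph with parts of size at most two, and that the edges in parts of size two have no loose ends. A cyclic order of the non-loose ends has a disc drawing if and only if no two edges of the same part alternate.*

*Proof.* Disjoint arcs in a disc cannot have alternating ends. Conversely, draw each part separately with disjoint arcs. There is a small interior disc that meets each arc of the part in one segment; for two arcs, thicken a curve joining them. A piecewise linear homeomorphism fixing the boundary moves this disc to the centre, and turns the segments into parallel segments passing very close to the centre. Use different directions for different parts, superimpose the drawings, and perturb them into general position. Exactly the pairs from different parts cross. ∎

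**Theorem 16.** *ATR is solvable in linear time for $\lambda(A)\le3$ and is NP-complete for $\lambda(A)=4$.*

*Proof.* *Algorithm.* In Section 4, (P3) is used only to prove Lemma 10. For $\lambda(A)\le3$, a hub has at most six ends, so it cannot have two wide ports and a thin port. It suffices to show that every hub is plain.

This is clear unless there are three thin ports, none of them free. In that case the cluster consists of three chords, any two of which share exactly one port, and its crossing vertex lies in no other block. The cluster induces a triangle or a path. By Lemma 15, either every rotation is allowed, or the only condition is that two particular chords do not alternate. That condition depends only on the value of their shared port. So the hub is plain.

*Hardness.* Membership in NP follows from [6, 14]. Given an instance $\varphi$ of 3-Connected Planar 3-SAT, start with $D_\varphi$. In each clause triangle $s_xs_ys_z$, subdivide $s_xs_y$ by a node $t$ and add the edge $ts_z$. The graph remains simple, planar, and triconnected.

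A *square* is a cluster with edges $a,b,c,d$, no loose ends, and crossing pairs $ac,ad,bc,bd$. By Lemma 15, its only constraints are that $a,b$ do not alternate and that $c,d$ do not alternate. A *fork* is a square with ports $\{a_1,b_1,c_1,d_1\}$, $\{a_2,b_2\}$, and $\{c_2,d_2\}$. Every value of its wide port extends to exactly one state, in which the thin ports record the relative order of $a,b$ and of $c,d$.

Put a fork at each node of a variable cycle, with its wide port towards the clause. The port at the other end of this edge will be thin, and we use a different connection in place of a bijection. Give $a_1,b_1,c_1,d_1$ the endpoints $w_1,w_2,w_3,w_4$, add an uncrossed path $w_1w_2w_3w_4$, and give the ends of the thin port the endpoints $w_1$ and $w_4$.

For the resulting cable $K$, the graph $K^+$ is a wheel. Its two embeddings pair the values $a_1b_1c_1d_1$ and $d_1c_1b_1a_1$ with the two values of the thin port. We can choose the pairing by deciding which end is attached to $w_1$. Lemma 2 holds, with the same proof, if these are the agreeing pairs. Each fork on a variable cycle thus has two usable states, which differ in every port. We connect these forks along the cycle like the split gadgets of Section 3.

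For a clause with literals $x,y,z$, use the following gadgets.

- At $s_x$ and at $s_y$, put two non-crossing edges, both running from a thin port towards the variable cycle to a thin port towards $t$. A third edge crosses both. It has one loose end, and its other end is the port towards $s_z$. By Lemma 15, this gadget passes the truth value on to $t$.
- At $t$, put a fork with $\{a_2,b_2\}$ towards $s_x$, with $\{c_2,d_2\}$ towards $s_y$, and with its wide port towards $s_z$.
- At $s_z$, put a square with $\{a_1,b_1,c_1,d_1\}$ towards $t$, with $\{a_2,d_2\}$ towards the variable cycle, with $\{b_2\}$ towards $s_x$, and with $\{c_2\}$ towards $s_y$.

On $ts_z$, match ends of the same name. At $s_z$, the edges $b$ and $c$ lead to different ports and must not alternate. This fixes their relative order in the wide port. Read the values of that port in the direction in which $b$ precedes $c$, and denote the resulting order by $\prec$. Every linear order with $b\prec c$ determines unique agreeing states at $t$ and $s_z$.

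Choose the remaining connections so that
$$x\text{ is false}\iff a\prec b,\qquad y\text{ is false}\iff c\prec d,\qquad z\text{ is false}\iff d\prec a .$$
Together with $b\prec c$, the truth values of the literals prescribe an orientation of the 4-cycle $abcd$. It extends to a linear order exactly if it is not a directed cycle, that is, exactly if some literal is true. By Lemma 2, the circuit is realizable if and only if $\varphi$ is satisfiable. ∎

For weak realizations, the edges of a cluster need not meet at all, so Lemma 1 does not apply. The case $\lambda(A)=1$ is planarity testing. A short subdivision argument shows that the next case is already hard.

**Theorem 17.** *For AT-graphs with $\lambda(A)=2$, it is NP-complete to decide whether a weak realization exists, and also whether a simple weak realization exists.*

*Proof.* Membership in NP follows from [14] and, in the simple case, by guessing a planarization. We reduce from the NP-complete problem Betweenness [13]. It asks for a linear order of $\{1,\dots,N\}$ in which $b$ lies between $a$ and $c$ for each of a given set of triples $(a,b,c)$ of distinct elements.

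Replace each triple by the two *demands* $(a,b;c)$ and $(b,c;a)$, where $(a,b;c)$ means that $c$ does not lie between $a$ and $b$. Number the demands $1,\dots,m$.

Take an edge $st$ and internally disjoint $s$–$t$ paths $P_1,\dots,P_N$. Between its first and last edge, $P_i$ consists of consecutive subpaths $P_{i,1},\dots,P_{i,m}$ with $N$ edges each. For the $j$-th demand $(a,b;c)$, join an inner vertex of $P_{a,j}$ to an inner vertex of $P_{b,j}$ by a new path $Q_j$. Its edges are indexed by the pairs $(k,i)\in\{1,\dots,N\}^2$ in lexicographic order. For $i\notin\{a,b,c\}$, allow edge $(k,i)$ of $Q_j$ to cross the $k$-th edge of $P_{i,j}$. The allowed pairs form a matching.

In a weak realization, the paths $P_i$ and the edge $st$ do not cross each other. Order the paths around $s$, starting after $st$. If the $j$-th demand $(a,b;c)$ were violated, the cycle $P_c+st$ would separate the endpoints of $Q_j$. This is impossible, because $Q_j$ may not cross that cycle.

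Conversely, take an order satisfying all demands. Draw the inner parts of the paths $P_i$ vertically in this order, with all subpaths $P_{i,j}$ in the $j$-th horizontal strip. Put $s$ above, $t$ below, and $st$ to one side. Draw $Q_j$ as an $x$-monotone curve in the $j$-th strip. If $P_i$ is the $k$-th path that it must cross, let it cross the $k$-th edge of $P_{i,j}$. These pairs $(k,i)$ increase along the curve, so we can place the vertices of $Q_j$ such that each crossing lies on its edge $(k,i)$. The result is a simple weak realization. ∎

## 6 Conclusions and Open Problems

For each of the realizability problems considered here, the complexity jumps directly from linear time to NP-completeness.

| Realization | Linear time | NP-complete |
|---|---|---|
| simple (SATR) | $\lambda(A)\le4$ | $\lambda(A)\ge5$ |
| unrestricted (ATR) | $\lambda(A)\le3$ | $\lambda(A)\ge4$ |
| weak, simple or not | $\lambda(A)\le1$ | $\lambda(A)\ge2$ |

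A finer classification would restrict the shape of the components of $\mathcal C(A)$ as well as their size. Our reduction for SATR uses only one 5-vertex graph, the 5-cycle. Which other connected 5-vertex graphs make the problem hard when allowed together with all smaller components? The parameterization by the vertex cover number of $\mathcal C(A)$, suggested in [3], is not covered by our methods, since it permits clusters of unbounded size.
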